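# A Square-Root Lower Bound on the Number of Rounds for Deterministic Parallel Submodular Function Minimization, and a New Bound for Matroid Intersection

Claude

*Autonomous unpublished manuscript*

## Abstract

How many rounds of $\mathrm{poly}(N)$ oracle queries are needed to minimize a submodular function on $N$ elements, or to intersect two matroids? For functions with exponentially large values, the answer is nearly linear. For polynomially bounded integer functions, and for matroid intersection with rank oracles, the best lower bound has been the $\tilde\Omega(N^{1/3})$ of Chakrabarty, Chen and Khanna, who observed that their construction cannot go further.

We pass this barrier for deterministic algorithms. We prove that $\tilde\Omega(\sqrt N)$ rounds are needed to minimize submodular functions of polynomial range, and that $\tilde\Omega(N^{5/13})$ rounds of rank queries are needed for matroid intersection. For range $M\ge N^6$, the first bound becomes $\tilde\Omega(\min\{N,\sqrt{N\log M}\})$. The main new tool is an interpolation lemma that fits a submodular function with bounded marginals to Lipschitz data on polynomially many sets.

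## 1 Introduction

A function $f$ on the subsets of an $N$-element universe is *submodular* if $f(A)+f(B)\ge f(A\cup B)+f(A\cap B)$ for all $A,B$. Its *marginals* are the differences $f(S+u)-f(S)$. Submodular function minimization (SFM) asks for a minimizer of $f$, given an oracle that evaluates it. Polynomially many queries suffice [GLS81]. A parallel algorithm submits its queries in *rounds*, each depending only on the answers from earlier rounds. We ask how few rounds are possible when each has polynomial size.

Balkanski and Singer [BS20] gave the first superconstant lower bound. Chakrabarty, Chen and Khanna [CCK21] raised it to $\tilde\Omega(N^{1/3})$, using integer functions of range $O(N)$. Chakrabarty, Graur, Jiang and Sidford [CGJS22] then proved $\Omega(N/\log N)$, but their functions take exponentially large values, and they left the polynomial range open. That range contains the unweighted combinatorial applications of SFM. To our knowledge, no exponent above $1/3$ has been proved for it, even for deterministic algorithms.

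We raise the deterministic exponent to $1/2$.

> **Theorem 1.** For every $c\ge1$, any deterministic SFM algorithm that makes at most $N^c$ evaluation queries per round needs $\Omega\big(\sqrt N/(c\log N)^3\big)$ rounds. This holds for integer functions with values in $[-2N^3,2N^3]$, even if only the minimum value is required.

Matroid intersection asks for a largest set that is independent in two given matroids. We allow the algorithm the rank oracle, which is stronger than the independence oracle. Here too the best lower bound has been the $\tilde\Omega(N^{1/3})$ of [CCK21].

> **Theorem 2.** For every $c\ge 1$, any deterministic matroid intersection algorithm that makes at most $N^c$ rank queries per round needs $\Omega\big(N^{5/13}/(c\log N)^3\big)$ rounds, even if only the size of the optimum is required.

Theorem 1 extends in three directions. Write $\Lambda=c\log N$, and let $C_0$ be a large absolute constant.

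> **Theorem 3.** Consider SFM algorithms that make at most $N^c$ queries per round.
>
> (a) For $C_0\Lambda^3/\sqrt N\le\varepsilon\le1/C_0$, deterministic minimization of $[-1,1]$-valued functions to additive error $\varepsilon$ needs $\Omega(1/\varepsilon)$ rounds.
>
> (b) For $M\ge N^6$, deterministic minimization of integer functions with values in $[-M,M]$ needs $\Omega\big(\min\{\sqrt{N\log_N M}/\Lambda^3,\ N/\Lambda^6\}\big)$ rounds.
>
> (c) For the functions of Theorem 1, an algorithm that uses $b$ random bits and succeeds with probability $2/3$ needs $\Omega\big(\sqrt N/(\Lambda+b)^3\big)$ rounds.

Part (a) extends the approximation bound of [CCK21] from $\varepsilon\approx N^{-1/3}$ down to $\varepsilon\approx N^{-1/2}$. Part (b) connects Theorem 1 to the near-linear bound of [CGJS22].

Our hard instances depend on the algorithm's queries. We therefore do not improve the $\tilde\Omega(N^{1/3})$ bound for algorithms with unrestricted randomness.

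### 1.1 Related Work

Jiang's algorithm [Jia21] solves SFM in $O(N\log N)$ rounds. For range $M$, a randomized algorithm of [CGJS23] uses $\tilde O(N^{1/3}M^{2/3})$ rounds. Blikstad [Bli22] gave the first sublinear-round algorithm for matroid intersection, and Blikstad and Tu [BT25] gave a deterministic one with $O(N^{2/3})$ rounds of rank queries. Lower bounds for independence oracles go back to Karp, Upfal and Wigderson [KUW88].

Parallel convex optimization met a similar cube-root barrier [Nem94]. Bubeck et al. [BJLLS19] passed it by taking a maximum with a "wall" function. A maximum of submodular functions need not be submodular, and our method is different.

Extending a partial function to a submodular one was studied by Seshadhri and Vondrák [SV14] and by Bhaskar and Kumar [BK18]. The latter show that any data on an antichain can be extended. Balcan and Harvey [BH18] build matroids with prescribed high or low rank on many nearly disjoint sets. We need bounded marginals, and our sets may be nested or very close to one another.

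We borrow the following ingredients:

- The odd and even suffix functions come from [CCK21].
- The layering in Theorem 3(b) adapts [CGJS22].
- Our interpolant uses Shepard's inverse-distance weights [She68], with derivative estimates in the style of Whitney [Whi34].
- Theorem 2 uses sparse paving matroids built from constant-weight codes [Knu74, GS80], and coordinate sampling as in [IM98].

## 2 Technical Overview

**The suffix framework.** In [CCK21] the universe is split into $r$ hidden parts $P_1,\dots,P_r$ of size $w$. Let $C_t=P_t\cup\dots\cup P_r$. The *suffix function* $\ell_t(S)$ measures how far $|S\cap C_t|$ exceeds a capacity. The submodular function depends only on $|S|$, the largest odd-indexed $\ell_t$, and the largest even-indexed $\ell_t$. If the positive parts of the $\ell_t$ decrease with $t$ on a query, then its answer says nothing about the later parts. Each round therefore uncovers only a constant number of parts.

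**The cube-root bottleneck.** A query of density $1/2$ meets a hidden part in $w/2\pm\sqrt w$ elements. To keep the $\ell_t$ in order, each step from $t$ to $t+1$ needs a safety margin of about $\sqrt w$. The margins must total less than $w$, or the last suffix no longer affects the minimum. Hence $r\lesssim\sqrt w$, that is, $r\lesssim N^{1/3}$.

### 2.1 Ideas Behind the Construction

A fixed margin protects all typical sets. Against a deterministic algorithm, only the sets actually queried need protection. We therefore replace the margin in $\ell_t$ by an *offset* $o_t(S\cap P_t)$, which is itself a submodular function. It may depend on $P_t$ in a complicated way, because it affects the answers only once $P_t$ is revealed anyway.

On an old query, the offset cancels that query's own fluctuations. These have random signs, so they sum to about $\sqrt{rw}$ rather than $r\sqrt w$. On a new query far from all old ones, the offset restarts from a low level. Two difficulties remain.

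First, a new query close to an old one must inherit almost the same offset. The algorithm could modify its queries a little in each round and keep those whose offsets grow. We charge it for the distance moved, and a chaining argument shows that it gains only $\mathrm{polylog}\,N$ per round. So $r$ can be as large as $w/\mathrm{polylog}\,N$, which gives $\sqrt N$.

Second, the offset must be submodular. A smooth interpolant has second derivatives of order $1/R$ at distance $R$ from the data. The queries that matter lie near a surface that each increasing chain of sets crosses only once. We add a function that is concave across this surface, with curvature of order $1/|y|$ at height $y$ above it. This curvature dominates that of the interpolant. Since $\int dy/y$ is only logarithmic, the marginals stay bounded.

For matroids the offset must also be integer valued. We build it from many small sparse paving matroids, at the price of a smaller exponent.

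## 3 The Lower Bound Functions

Throughout, $N$ exceeds a large constant, $q=N^{c+2}$, and $\lambda=\lceil10\ln q\rceil=\Theta(c\log N)$. In at most $N$ rounds an algorithm queries at most $q-2$ sets, even if we count their complements too.

### 3.1 Suffix Functions with Offsets

Let $r\ge8$ be a multiple of $4$ and let $h$ be a positive integer. Put
$$w=1000rh,\qquad g=\frac{w}{10r},\qquad \kappa=\frac w2-g,\qquad T=\frac r4-1,\qquad L=2T+1 .$$
We work on a universe $U$ of $rw\le N$ elements. Any remaining elements do not affect function values, and are loops in both matroids.

Let $P_1,\dots,P_{L-1}$ be disjoint $w$-subsets of $U$. For $t\le L$, put $C_t=U\setminus(P_1\cup\dots\cup P_{t-1})$ and $m_t=|C_t|/w\ge r/2$.

For $t<L$, an *offset* is a submodular function $o_t$ on $P_t$ with marginals in $[0,1]$ and $o_t(\emptyset)\ge-w/8$. We write $o_t(S)$ for $o_t(S\cap P_t)$, and we set $o_L\equiv w/100$. For $I\subseteq\{1,\dots,L\}$ define
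$$\ell_t(S)=|S\cap C_t|-m_t\kappa-o_t(S),\qquad \rho_I(S)=|S|-\max\Big(0,\max_{t\in I}\ell_t(S)\Big).$$
Let $\mathsf O$ and $\mathsf E$ be the sets of odd and even indices below $L$. The two functions that the algorithm will fail to distinguish are
$$f(S)=\rho_{\mathsf O}(S)+\rho_{\mathsf E}(S)-|S|,\qquad f^*(S)=\rho_{\mathsf O\cup\{L\}}(S)+\rho_{\mathsf E\cup\{L\}}(S)-|S| .$$

### 3.2 Submodularity

Put $\Theta_t(S)=|S\setminus C_t|+m_t\kappa+o_t(S)$ and $\Theta_\infty(S)=|S|$. Then $\rho_I=\min_{t\in I\cup\{\infty\}}\Theta_t$.

**Lemma 1.** Each $\rho_I$ is submodular, vanishes at $\emptyset$, and has marginals in $[0,1]$. If the offsets are integer valued, it is a matroid rank function.

*Proof.* Each $\Theta_t$ is submodular and nonnegative, with marginals in $[0,1]$. For finite $t$, an element has marginal $1$ in $\Theta_t$ if it lies outside $C_t$, and marginal $0$ if it lies in a later suffix. Hence $\Theta_{t'}-\Theta_t$ is nondecreasing whenever $t\le t'$. It follows that
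$$\Theta_t(A)+\Theta_{t'}(B)\ \ge\ \Theta_t(A\cup B)+\Theta_t(A\cap B)+(\Theta_{t'}-\Theta_t)(B)\ \ge\ \Theta_t(A\cup B)+\Theta_{t'}(A\cap B).$$
Choose $t,t'$ to attain $\rho_I(A)$ and $\rho_I(B)$, exchanging $A$ and $B$ if needed. This proves submodularity. The other claims are immediate. ∎

Thus $f$ and $f^*$ are submodular, with marginals in $[-1,1]$.

### 3.3 Minimizers

**Lemma 2.** We have $f(\emptyset)=0$, and $f(S)\ge1$ for $S\neq\emptyset$. Also $f^*(C_L)\le-0.08w$, and $f^*(S)\ge f^*(C_L)+1$ for $S\ne C_L$.

*Proof.* Each function is a minimum of terms $\Theta_a(S)+\Theta_b(S)-|S|$. There are four kinds.

- If $a=b=\infty$, the term is $|S|$.
- If only $a$ is finite, the term is $\Theta_a(S)\ge m_a\kappa-w/8\ge1$.
- If $a<b$ are finite, the term is at least
$$-m_bw+(m_a+m_b)\kappa-\tfrac w4=(m_a-m_b)\tfrac w2-(m_a+m_b)g-\tfrac w4\ \ge\ \tfrac w2-\tfrac w5-\tfrac w4\ \ge1 .$$
- If $a=b=L$, which happens only for $f^*$, the term is $|S\triangle C_L|-2gm_L+w/50$.

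Since $2gm_L\ge w/10$, the lemma follows. ∎

## 4 The Adversary and Suffix Indistinguishability

A *pool* is a set $C\subseteq U$ of size $mw$ with $r/2\le m\le r$. For a pool $C$ and a $w$-subset $P\subseteq C$, define the *excess*, *imbalance* and *distance*
$$e(S)=\frac{|S\cap C|}{m}-\kappa,\qquad \xi(S)=|S\cap P|-\frac{|S\cap C|}{m},\qquad d(S,S')=\frac{|(S\triangle S')\cap C|}{r}.$$
Note that $|e|\le w$ and $d\le w$. A function $\tau$ is *$\theta$-Lipschitz* if $|\tau(S)-\tau(S')|\le\theta\,d(S,S')$ for all $S,S'$.

**Definition 1.** Given a family $\mathcal D$ of sets, a *fit* of $\tau$ on $P$ is a submodular function $o$ on $P$, with marginals in $[0,1]$, such that
$$|o(Q\cap P)-\tau(Q)|\le |e(Q)|/4+h\qquad\text{for all }Q\in\mathcal D. \tag{1}$$
The triple $(r,h,\theta)$ is *feasible* if $\theta\le10^{-3}$, $h\ge\lambda^3/\theta$, and the following holds. For every pool, every $\mathcal D$ with $|\mathcal D|\le q$, and every $\theta$-Lipschitz $\tau$, a uniformly random $P$ admits a fit with probability at least $1-q^{-2}$. The triple is *integrally feasible* if the fit can be taken integer valued.

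The next proposition reduces both lower bounds to finding feasible triples.

> **Proposition 1.** Let $(r,h,\theta)$ be feasible. Consider a deterministic $T$-round algorithm that queries at most $q-2$ sets and receives the pair $(\rho_{\mathsf O}(Q),\rho_{\mathsf E}(Q))$ for each query $Q$. There are parts and offsets such that $\rho_{\mathsf O}=\rho_{\mathsf O\cup\{L\}}$ and $\rho_{\mathsf E}=\rho_{\mathsf E\cup\{L\}}$ on $U$ and on every queried set. If the triple is integrally feasible, the offsets can be taken integer valued.

We use a standard sampling bound. Let $P$ be a uniformly random $w$-subset of $C$, let $\varphi:C\to[-1,1]$, and let $X=\sum_{u\in P}\varphi(u)$. Hoeffding's comparison with sampling with replacement [Hoe63], together with $e^x\le1+x+x^2$ on $[-1,1]$, gives
$$\mathbb E\,e^{\mu(X-\mathbb EX)}\le\exp\Big(\mu^2\,\frac{w}{|C|}\sum_{u\in C}\varphi(u)^2\Big)\qquad(|\mu|\le1). \tag{2}$$
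For $\varphi=\mathbf 1_Q-\mathbf 1_{Q'}$ we have $X-\mathbb EX=\xi(Q)-\xi(Q')$, and the right side is at most $e^{2\mu^2d(Q,Q')}$.

### 4.1 The Adversary

Write $e_t,\xi_t,d_t$ for the quantities above with pool $C_t$ and part $P_t$. The distance $d_t$ is nonincreasing in $t$.

When the queries of round $k$ arrive, let $\mathcal D_{2k-1}=\mathcal D_{2k}$ consist of $\emptyset$, $U$, and all sets queried so far. For $t=2k-1$ and then $t=2k$, the adversary does two things:

1. It draws $P_t$ uniformly among the $w$-subsets of $C_t$.
2. It chooses $o_t$ to be a fit of a *target* $\tau_t$ on $P_t$, for the family $\mathcal D_t$.

It then answers the round using only the suffix functions $\ell_1,\dots,\ell_{2k}$. The targets are $\tau_1\equiv h$ and
$$\tau_{t+1}(S)=\max\Big\{h,\ \max_{Q\in\mathcal D_t}\big[\tau_t(Q)-\xi_t(Q)+4h-\theta\,d_{t+1}(S,Q)\big]\Big\}. \tag{3}$$
Each $\tau_t$ is $\theta$-Lipschitz for $d_t$, and is determined before $P_t$ is drawn. A fit is a valid offset, since (1) gives $o_t(\emptyset)\ge\tau_t(\emptyset)-\kappa/4-h\ge-w/8$. If no fit exists, the step *fails* and the adversary continues with $o_t\equiv0$.

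**Lemma 3.** With positive probability no step fails, and for all $a\le b<L$ and $Q,Q'\in\mathcal D_a$,
$$\Big|\sum_{t=a}^b\big(\xi_t(Q)-\xi_t(Q')\big)\Big|\le\frac\theta\lambda\,d_a(Q,Q')+\frac{2\lambda^2}{\theta}(b-a+1). \tag{4}$$

*Proof.* Condition on the history before $P_a$ is drawn, which fixes $\mathcal D_a$. Let $n=b-a+1$. Applying (2) at each step, the sum has moment generating function at most $e^{2\mu^2n\,d_a(Q,Q')}$. Markov's inequality with $\mu=\pm\theta/(2\lambda n)$ shows that (4) fails with probability at most $2e^{-\lambda}$. The total failure probability is at most $2r^2q^2e^{-\lambda}+rq^{-2}<1$. ∎

We fix such an outcome for the rest of this section.

### 4.2 The Targets Stay Small

**Lemma 4.** For all $t\le L$ and all $S$, we have $\tau_t(S)\le w/100$.

*Proof.* Unroll (3). Either $\tau_t(S)=h$, or there are $a\ge1$, $n=t-a\le r/2$, and sets $Q_j\in\mathcal D_{a+j}$ for $0\le j<n$, such that
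$$\tau_t(S)\le h+4hn-\sum_{j=0}^{n-1}\xi_{a+j}(Q_j)-\theta V,\qquad\text{where } V=\sum_{j=1}^{n-1}d_{a+j}(Q_j,Q_{j-1}).$$
For $0<i<n$, let $p(i)$ be the largest power of two dividing $i$, and let $J_i=[i,i+p(i))\cap[0,n)$. The indices $i$ with $j\in J_i$ are exactly the nonzero numbers reached from $j$ by repeatedly clearing the lowest binary one, starting with $j$ itself. Telescoping gives
$$\sum_j\xi_{a+j}(Q_j)=\sum_j\xi_{a+j}(Q_0)+\sum_{0<i<n}\ \sum_{j\in J_i}\big(\xi_{a+j}(Q_i)-\xi_{a+j}(Q_{i-p(i)})\big).$$
By (4) with $Q'=\emptyset$, the first sum on the right has absolute value at most $\theta w/\lambda+2\lambda^2n/\theta$.

Both $Q_i$ and $Q_{i-p(i)}$ lie in $\mathcal D_{a+i}$, so (4) also applies to each inner sum. By the triangle inequality and the monotonicity of $d_t$, that sum has absolute value at most
$$\frac\theta\lambda\sum_{i-p(i)<j\le i}d_{a+j}(Q_j,Q_{j-1})+\frac{2\lambda^2}{\theta}|J_i| .$$
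For a fixed value of $p(i)$, the intervals $J_i$ are disjoint, and so are the intervals $(i-p(i),i]$. Each value of $p(i)$ therefore contributes at most $\theta V/\lambda+2\lambda^2n/\theta$. There are at most $\lambda-1$ such values, so
$$\Big|\sum_j\xi_{a+j}(Q_j)\Big|\le\theta V+\theta w+2\lambda^3n/\theta\le\theta V+2rh .$$
Hence $\tau_t(S)\le h+2rh+2rh\le10rh=w/100$. ∎

### 4.3 Suffix Indistinguishability

**Lemma 5.** If $t<L$ and $Q\in\mathcal D_t$, then $\ell_{t+1}(Q)\le\max(0,\ell_t(Q))$.

*Proof.* We omit the argument $Q$. By definition,
$$\ell_t=m_te_t-o_t,\qquad \ell_t-\ell_{t+1}=e_t+\xi_t-o_t+o_{t+1},\qquad e_{t+1}=e_t-\xi_t/m_{t+1}.$$
By (4) with $Q'=\emptyset$, we have $|\xi_t|\le\theta w/\lambda+2\lambda^2/\theta\le rh/2$. Thus $|e_{t+1}-e_t|\le h$. We also have
$$o_t\le\tau_t+|e_t|/4+h,\qquad o_{t+1}\ge\tau_{t+1}-|e_{t+1}|/4-h .$$
These follow from (1), except that for $t+1=L$ the second follows from Lemma 4.

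If $e_{t+1}\le0$, then $\ell_{t+1}\le m_{t+1}e_{t+1}+|e_{t+1}|/4+h-\tau_{t+1}\le0$.

If $e_{t+1}>0$, then $e_t\ge e_{t+1}-h$ and $|e_t|\le e_{t+1}+h$. Therefore
$$\ell_t-\ell_{t+1}\ge\tfrac12e_{t+1}-\tfrac{13}{4}h+(\tau_{t+1}-\tau_t+\xi_t).$$
Taking $S=Q$ in (3) shows that the last bracket is at least $4h$. So $\ell_t\ge\ell_{t+1}$. ∎

*Proof of Proposition 1.* Let $Q\in\mathcal D_{2k-1}$. By Lemma 5, the sequence $\max(0,\ell_t(Q))$ is nonincreasing for $2k-1\le t\le L$. Adding indices above $2k$ therefore changes neither the odd nor the even maximum. So the answers in round $k$ are correct both for $(\rho_{\mathsf O},\rho_{\mathsf E})$ and for $(\rho_{\mathsf O\cup\{L\}},\rho_{\mathsf E\cup\{L\}})$. The two pairs also agree on $U$, since $U\in\mathcal D_1$. ∎

## 5 The SFM Lower Bound: Proof of Theorem 1

### 5.1 Submodular Interpolation

Let $\eta=1/(2000\lambda^3)$.

> **Lemma 6 (Interpolation).** Let $|P|=w$, let $A_1,\dots,A_n\subseteq P$ with $n\le q$, and let $D\ge1$. Let $\tau_i$ and $e_i$ be reals with $|e_i|\le w$, and put $v_i=|A_i|-e_i$. Suppose that for all $i,j$,
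> $$|\tau_i-\tau_j|\le\eta\,(|A_i\triangle A_j|+D)\qquad\text{and}\qquad|v_i-v_j|\le\eta\,(|A_i\triangle A_j|+D).$$
> Then some submodular function $o$ on $P$, with marginals in $[0,1]$, satisfies $|o(A_i)-\tau_i|\le|e_i|/4+5\eta D$ for all $i$.

*Proof.* We construct a $C^2$ function on $[0,1]^P$ whose first derivatives lie in $[0,1]$ and whose mixed second derivatives are nonpositive. Its restriction to the vertices of the cube is then submodular, with marginals in $[0,1]$.

*Step 1: a smooth interpolant.* For $x\in[0,1]^P$ put
$$R_i(x)=\|x-\mathbf 1_{A_i}\|_1+|e_i|+D,\qquad R=\min_iR_i,\qquad \omega_i=\frac{R_i^{-\lambda}}{\sum_jR_j^{-\lambda}}.$$
Each $R_i$ is affine on the cube, with partial derivatives $\pm1$. If $R_i>2R$, then $\omega_iR_i\le R\,(R/R_i)^{\lambda-1}\le2^{1-\lambda}R\le R/q$. Hence $\sum_i\omega_iR_i\le3R$.

Let $(\alpha_i)$ be either $(\tau_i)$ or $(v_i)$, and put $\bar\alpha(x)=\sum_i\omega_i\alpha_i$. The hypothesis gives $|\alpha_i-\alpha_j|\le\eta(R_i+R_j)$. Consequently
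$$|\alpha_i-\bar\alpha|\le\eta(R_i+3R)\le4\eta R_i,\qquad \sum_i\omega_i|\alpha_i-\bar\alpha|\le6\eta R. \tag{5}$$
For $u\in P$, put $s_i^u=\partial_u\ln R_i^{-\lambda}$ and $\bar s^u=\sum_i\omega_is_i^u$. Then $|s_i^u|\le\lambda/R$ and $|\partial_{u'}s_i^u|\le\lambda/R^2$. Differentiation gives
$$\partial_u\bar\alpha=\sum_i\omega_i(\alpha_i-\bar\alpha)s_i^u,$$
$$\partial_{u'}\partial_u\bar\alpha=\sum_i\omega_i(\alpha_i-\bar\alpha)\big[(s_i^u-\bar s^u)(s_i^{u'}-\bar s^{u'})+\partial_{u'}s_i^u\big].$$
By (5),
$$|\partial_u\bar\alpha|\le6\eta\lambda\le0.003,\qquad|\partial_{u'}\partial_u\bar\alpha|\le\frac{30\eta\lambda^2}{R}=\frac{0.015}{\lambda R}. \tag{6}$$

*Step 2: a concave correction.* Define the height $y(x)=\|x\|_1-\bar v(x)$. For every $i$,
$$y=(\|x\|_1-|A_i|)+e_i+(v_i-\bar v). \tag{7}$$
Choosing $i$ with $R_i=R$ and using (5), we get
$$|y|+D\le(1+4\eta)R\le2R. \tag{8}$$
In particular $\ln(1+|y|/D)\le\ln(4w+3)\le\lambda$. Define $\psi$ by $\psi(0)=0$ and
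$$\psi'(y)=\frac18-\frac{\operatorname{sgn}(y)}{16\lambda}\ln\Big(1+\frac{|y|}D\Big),\qquad\text{so that}\qquad\psi''(y)=-\frac1{16\lambda(|y|+D)}.$$
Between $0$ and any value that $y$ takes, $\psi'\in[\tfrac1{16},\tfrac3{16}]$. Our function is
$$o(x)=\bar\tau(x)+\psi(y(x)).$$

*Step 3: verification.* By (6), $\partial_uo=\partial_u\bar\tau+\psi'(y)(1-\partial_u\bar v)$ lies in $[0,1]$. By (6) and (8),
$$\partial_{u'}\partial_uo=\partial_{u'}\partial_u\bar\tau-\psi'(y)\,\partial_{u'}\partial_u\bar v+\psi''(y)(1-\partial_u\bar v)(1-\partial_{u'}\bar v)\le\frac{19}{16}\cdot\frac{0.015}{\lambda R}-\frac{0.99}{32\lambda R}<0 .$$
Finally, at $x=\mathbf 1_{A_i}$ we have $R_i=|e_i|+D$. By (5) and (7), $|\bar\tau-\tau_i|\le4\eta R_i$ and $|y|\le|e_i|+4\eta R_i$. Therefore
$$|o-\tau_i|\le\tfrac3{16}|e_i|+5\eta(|e_i|+D)\le|e_i|/4+5\eta D. \qquad∎$$

**Lemma 7.** If $\theta=\eta/2$ and $h\ge4000\lambda^6$, then $(r,h,\theta)$ is feasible.

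*Proof.* The numerical conditions hold because $\lambda^3/\theta=4000\lambda^6$. For $Q,Q'\in\mathcal D$, let $d=d(Q,Q')$ and $X=|(Q\triangle Q')\cap P|$, so that $\mathbb EX\ge d$. Apply (2) to $\mathbf 1_{Q\triangle Q'}$ with $\mu=-1/2$, and to $\mathbf 1_Q-\mathbf 1_{Q'}$ with $\mu=\pm\eta/8$. Except with probability $3q^2e^{-\lambda}\le q^{-2}$, all pairs satisfy
$$d\le2X+4\lambda,\qquad|\xi(Q)-\xi(Q')|\le\eta d/4+8\lambda/\eta .$$
Now use Lemma 6 with $A_i=Q_i\cap P$, $\tau_i=\tau(Q_i)$ and $e_i=e(Q_i)$, where $Q_i$ ranges over $\mathcal D$. Here $v_i=\kappa+\xi(Q_i)$, so the hypotheses hold with $D=9\lambda/\eta^2$. The additive error is $5\eta D=90000\lambda^4\le h$. ∎

### 5.2 Completing the Proof

Take $h=4000\lambda^6$, and let $r$ be the largest multiple of $4$ with $1000hr^2\le N$. If $r<8$ the theorem is trivial. Otherwise $T=\Theta(\sqrt N/\lambda^3)$.

To obtain integer values, put
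$$F(S)=\lfloor N^2f(S)\rfloor+2|S|\,|U\setminus S|,$$
and define $F^*$ from $f^*$ in the same way. Rounding changes each second difference $F(S+u+u')-F(S+u)-F(S+u')+F(S)$ by less than $2$. The added term contributes $-4$ to it, and is itself at most $N^2/2$. So $F$ and $F^*$ have all second differences at most $-2$, and values in $[-2N^3,2N^3]$.

By Lemma 2, the unique minimizer of $F$ is $\emptyset$, with value $0$. The unique minimizer of $F^*$ is $C_L$, with negative value.

A query to $F$ is determined by $\rho_{\mathsf O}$ and $\rho_{\mathsf E}$. By Lemma 7 and Proposition 1, any deterministic $T$-round algorithm receives the same answers from some such pair $F,F^*$. It errs on one of them. This proves Theorem 1. ∎

### 5.3 Approximation, Larger Ranges and Few Random Bits: Proof of Theorem 3

Given a set that is claimed to be a minimizer, one extra round finds its value. So in (a) and (c) it suffices to treat algorithms that output a value.

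**(a)** Choose a multiple of four $r\in[\frac1{200\varepsilon},\frac1{100\varepsilon}]$, and let $h=\lfloor N/(1000r^2)\rfloor$. Then $h\ge4000\lambda^6$ and $rw\ge N/2$. The functions $f/N$ and $f^*/N$ take values in $[-1,1]$. Their minima differ by at least $0.08w/N\ge0.04/r>2\varepsilon$, and $T=\Omega(1/\varepsilon)$ rounds do not distinguish them.

**(b)** Let $k=\min\{\lfloor\frac16\log_NM\rfloor,\lfloor N/(C_0\lambda^6)\rfloor\}$. If $k=0$ the claim is trivial. Otherwise take disjoint copies $V_1,\dots,V_k$ of the universe of Section 5.2, built on at most $N/k$ elements each. Each copy has $T=\Theta(\sqrt{N/k}/\lambda^3)$.

Let $F_j,F_j^*$ be a pair of functions on $V_j$, and let $Z_j$ be the minimizer of $F_j^*$. Its size $m_Lw$ is known in advance. Write $S_j=S\cap V_j$, $S_{>j}=S\cap(V_{j+1}\cup\dots\cup V_k)$ and $M_j=N^{6(k-j+1)}$. Let $G_k$ be either $F_k$ or $F_k^*$, and for $j<k$ put
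$$G_j(S)=3N^2M_{j+1}F_j^*(S_j)+2M_{j+1}(|Z_j|-|S_j|)\,|S_{>j}|+\mathbf 1[S_j=Z_j]\,G_{j+1}(S_{>j}).$$
By induction $|G_j|\le M_j\le M$. Also by induction, $G_j$ is submodular, as we check on second differences:

- For two elements of $V_j$, the first term contributes at most $-6N^2M_{j+1}$ and the last at most $M_{j+1}$.
- For one element of $V_j$ and one later element, the middle term contributes $-2M_{j+1}$ and the last at most $2M_{j+1}$.
- For two later elements, only $G_{j+1}$ contributes.

The first term forces $S_j=Z_j$ in every minimizer of $G_j$. Hence the two choices of $G_k$ give $G_1$ different minimizers and different minimum values.

Split the algorithm's rounds into $k$ phases of length $T$, and choose the pairs in order. Suppose the first $j-1$ pairs are fixed. In phase $j$, answer each query $S$ using the oracle for $V_j$ at $S_j$, with the indicator of $S_j=Z_j$ taken to be zero. This defines a deterministic $T$-round algorithm on $V_j$, so Proposition 1 supplies the $j$th pair. Every query of the phase has $F_j^*(S_j)=F_j(S_j)\ge0$, and hence $S_j\ne Z_j$. The answers are therefore correct whatever the later pairs are.

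Thus $kT=\Omega(\sqrt{Nk}/\lambda^3)$ rounds do not distinguish the two choices of $G_k$.

**(c)** Run all $2^b$ seeds in parallel and output the majority value. This is a deterministic algorithm with $c$ replaced by $c+b/\log_2N$, so Theorem 1 applies. ∎

## 6 Integer Offsets and Parallel Matroid Intersection

We now construct integer-valued fits. The building block is the rank function of a sparse paving matroid, up to an additive constant.

**Lemma 8.** Let $\mathcal M$ be a family of $k$-subsets of $\{1,\dots,n\}$ whose element sums are all congruent modulo $n$. Then $A\mapsto\min(|A|,k)-\mathbf 1[A\in\mathcal M]$ is submodular, with marginals in $\{0,1\}$.

*Proof.* A marginal into a member of $\mathcal M$ changes from $1$ to $0$, and a marginal out of one changes from $0$ to $1$. Now consider the four sets $A$, $A+i$, $A+j$ and $A+i+j$. Lowering the first or last value only helps submodularity. If $|A|=k-1$, then $\min(|\cdot|,k)$ satisfies the submodular inequality with slack $1$. At most one of $A+i$ and $A+j$ lies in $\mathcal M$, since $i\not\equiv j\pmod n$. ∎

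Fix a small constant $c_1$ and then a large constant $C_1$. The constants in the $O(\cdot)$ error bounds below depend on neither. For a power of two $s$ larger than a constant, put
$$\theta=c_1(\lambda s)^{-3/2},\qquad h=\lceil C_1\lambda^3/\theta\rceil .$$
Choose a multiple of four $r$ such that $w=1000rh$ lies in $[\lambda^2s/\theta^2,\ 2\lambda^2s/\theta^2]$. Then
$$r=\Theta(\lambda^{1/2}s^{5/2}),\qquad rw=\Theta(\lambda^{11/2}s^{13/2}), \tag{9}$$
and $r\ge s$. Put $K=\theta\lambda w$. We will use $K\le w$, $s\le1/\theta$, and $\lambda^3/\theta\le K/s\le2h/C_1$.

**Lemma 9.** This triple $(r,h,\theta)$ is integrally feasible.

*Proof.* Fix $C$, $\mathcal D$ and $\tau$. Order $\mathcal D$, and let $Q_1$ be its first member. Let $\mu(Q)=|Q\cap C|/|C|$, so that $e(Q)=w\mu(Q)-\kappa$. Every high-probability statement below fails with probability $O(q^2e^{-\lambda})$, which is much less than $q^{-2}$.

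*Step 1: blocks.* For $n\in\{1,2,4,\dots,s\}$, let
$$I_n=\{k\in\{0,\dots,n\}:|k-n/2|\le3\sqrt{\lambda n}\},\qquad H_n=\lceil12K/n\rceil .$$
A *block* of size $n$ consists of $n$ uniform draws from $C$, a uniform $k\in I_n$, and a uniform residue modulo $n$, all independent. The *pattern* of $Q$ in the block is the set of positions whose draws lie in $Q$.

Form two independent *groups* of blocks. Each has $2H_nn|I_n|$ blocks of size $n$, for every $n$. The total number of draws is $O(K\sqrt\lambda\,s^{3/2})=O(c_1w)$, which we make at most $w/1000$. Let $P$ consist of the drawn elements, completed uniformly at random to size $w$. By symmetry, $P$ is a uniformly random $w$-subset of $C$.

Each block will carry a function from Lemma 8. Its first term, $\min(|A|,k)$, produces noise. Its second term encodes the target and cancels the noise of the other group.

*Step 2: the noise.* Let $\beta_i(Q)$ be the sum of $\min(|\text{pattern of }Q|,k)$ over the blocks of group $i$. Its expectation is $\Gamma(\mu(Q))$, for a function $\Gamma$ on $[0,1]$ with Lipschitz constant at most $w/2000$. Put $\zeta_i(Q)=\beta_i(Q)-\Gamma(\mu(Q))$.

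Fix $Q,Q'$ at distance $d$. A draw lands in $Q\triangle Q'$ with probability $\pi\in[d/w,2d/w]$. A block of size $n$ contributes to $\beta_i(Q)-\beta_i(Q')$ a term of absolute value at most $s$ and second moment at most $n\pi+n^2\pi^2$. The total variance is at most $(d+sd^2/w)/2$. By Bernstein's inequality, with high probability all pairs in $\mathcal D$ satisfy
$$|\zeta_i(Q)-\zeta_i(Q')|\le\sqrt{\lambda d}+d\sqrt{\lambda s/w}+2\lambda s\le2\theta d+K/s .$$
Here we used $\sqrt{\lambda d}\le\theta d+\lambda/\theta$ and $\lambda s/w\le\theta^2$.

Give group $i$ the target $\sigma_i=\tau/2-\zeta_{3-i}$. It depends only on the draws and the values $k$ of the other group. In Steps 3 and 4 we condition on those and write $\sigma=\sigma_i$. On $\mathcal D$ we then have
$$|\sigma(Q)-\sigma(Q')|\le3\theta\,d(Q,Q')+K/s\le4K. \tag{10}$$

*Step 3: marks.* For a tuple $B$ of draws, let $\mathrm{rep}_B(Q)$ be the first member of $\mathcal D$ that agrees with $Q$ on all of them. If $B$ has $n\ge1$ draws, then $d(Q,\mathrm{rep}_B(Q))\le\lambda w/n$ except with probability $qe^{-\lambda}$. In that case (10) gives
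$$|\sigma(\mathrm{rep}_B(Q))-\sigma(Q)|\le4K/n. \tag{11}$$
For a block with draws $B$, let $B'$ be its first $\lfloor n/2\rfloor$ draws, and define
$$Y_B(Q)=\sigma(\mathrm{rep}_B(Q))-\sigma(\mathrm{rep}_{B'}(Q)).$$
This depends on $Q$ only through its pattern. By (10) and (11), $|Y_B(Q)|\le H_n$ except with probability $2qe^{-\lambda}$. Let $\bar Y_B$ be $Y_B$ clipped to $[-H_n,H_n]$.

Consider each pattern of a member of $\mathcal D$ that has size $k$ and whose element sum has the block's residue. *Mark* it independently with probability $(H_n-\bar Y_B)/(2H_n)$. The marked patterns form the family $\mathcal M$ of Lemma 8 for this block.

*Step 4: counting marks.* Let $X_i(Q)$ be the number of blocks of group $i$ in which the pattern of $Q$ is marked. Let $H=\sum_nH_n=O(K)$. By the choice of the number of blocks, those of size $n$ contribute
$$\mathbb E\big[\mathbf 1[\,|\text{pattern of }Q|\in I_n]\cdot(H_n-\bar Y_B(Q))\big]\le2H_n$$
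to $\mathbb EX_i(Q)$. Since $X_i(Q)$ is a sum of independent indicators with mean $O(K)$, with high probability it is within $O(\sqrt{\lambda K})=O(K/s)$ of its mean, for all $Q\in\mathcal D$.

Suppose first that $|\mu(Q)-\frac12|\le2\sqrt{\lambda/s}$. Then the size of the pattern lies in $I_n$ except with probability $2e^{-2\lambda}$. So the contribution of size $n$ is $H_n-\mathbb EY_B(Q)\pm O(Kqe^{-\lambda})$. Summed over $n$, the expectations of $Y_B(Q)$ telescope to $\mathbb E\,\sigma(\mathrm{rep}_B(Q))-\sigma(Q_1)$, where $B$ has $s$ draws. By (11),
$$X_i(Q)=H-\sigma_i(Q)+\sigma_i(Q_1)\pm O(K/s). \tag{12}$$

Suppose instead that $|\mu(Q)-\frac12|>2\sqrt{\lambda/s}$. Then $|e(Q)|\ge2w\sqrt{\lambda/s}-g\ge w\sqrt{\lambda/s}\ge K/c_1$. Both $X_i(Q)$ and the main term of (12) are $O(K)$. So (12) holds with error $O(c_1|e(Q)|)$.

*Step 5: the fit.* Sum the functions of Lemma 8 over all blocks. Since $\sigma_1+\sigma_2=\tau-\zeta_1-\zeta_2$, the value at $Q\in\mathcal D$ is
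$$\sum_{i=1}^2\big(\beta_i(Q)-X_i(Q)\big)=2\Gamma(\mu(Q))+\tau(Q)+\gamma\pm O\big(K/s+c_1|e(Q)|\big),$$
where $\gamma$ does not depend on $Q$. Moreover $|2\Gamma(\mu(Q))-2\Gamma(\kappa/w)|\le|e(Q)|/1000$.

An element may have been drawn more than once. Keep only its first occurrence, and treat each repeated position as never occupied. This changes the value by at most the number of repeats. That number is dominated by a binomial variable of mean $(w/1000)^2/(rw/2)=h/500$, so it is at most $h/4$ with high probability.

The blocks now use disjoint sets of elements. Their sum is therefore an integer-valued submodular function on $P$, with marginals in $\{0,1\}$. Subtract the integer nearest to $\gamma+2\Gamma(\kappa/w)$. For $c_1$ small and $C_1$ large, the result satisfies (1). ∎

*Proof of Theorem 2.* Take the largest $s$ for which $rw\le N$. If no admissible $s$ exists, then $N=O(\lambda^{11/2})$ and the theorem is trivial. Otherwise (9) gives $T=\Omega(N^{5/13}/\lambda^3)$.

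With integer offsets, all four functions $\rho_I$ are matroid rank functions, by Lemma 1. The first instance consists of the matroid with rank function $\rho_{\mathsf O}$ and the dual of the matroid with rank function $\rho_{\mathsf E}$. The dual has rank function
$$S\mapsto\rho_{\mathsf E}(U\setminus S)+|S|-\rho_{\mathsf E}(U).$$
So its rank oracle can be simulated by querying complements and $U$. The second instance is defined in the same way from $\rho_{\mathsf O\cup\{L\}}$ and $\rho_{\mathsf E\cup\{L\}}$.

Edmonds' theorem [Edm70] states that the largest common independent set has size $\min_S\big(\mathrm{rk}_1(S)+\mathrm{rk}_2(U\setminus S)\big)$. The two optima are therefore
$$\min f+|U|-\rho_{\mathsf E}(U)\qquad\text{and}\qquad\min f^*+|U|-\rho_{\mathsf E\cup\{L\}}(U).$$
By Lemma 9 and Proposition 1, for any deterministic $T$-round algorithm we can choose the instances so that all answers agree and $\rho_{\mathsf E}(U)=\rho_{\mathsf E\cup\{L\}}(U)$. By Lemma 2, the optima differ by at least $0.08w$. The algorithm errs on one of the two instances. ∎

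## 7 Concluding Remarks

The fluctuations of a random partition stop the construction of [CCK21] at $N^{1/3}$ rounds. We have shown that, against deterministic algorithms, a submodular function can absorb these fluctuations almost entirely. Our construction in turn stops at $\sqrt N$, since each part uses at least one unit of slack and the total slack is less than the size of a part.

Two questions remain open here. The first is whether any exponent above $1/3$ holds for randomized algorithms on functions of polynomial range. Our offsets are tailored to the queries and give no protection against fresh random sets.

The second is whether the exponent in Theorem 2 can be raised to $1/2$. All of the loss is in Lemma 9. By Proposition 1, an integrally feasible triple with $h=N^{o(1)}$ would give a lower bound of $N^{1/2-o(1)}$ rounds for deterministic matroid intersection.
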